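\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Strong similarity and injectivity:\\ a short proof of the Pisier--Roydor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier and Roydor proved that the completely bounded derivations into a von Neumann algebra $M$ are all inner exactly when $M$ splits into an injective summand and a finite summand. The same condition decides whether all completely bounded unital homomorphisms into $M$ are similar to $*$-homomorphisms within $M$. We give a short proof of their theorem. A row plus column decomposition is read off from the matrix of an operator implementing a derivation, and an average over the modular group then leads to a conditional expectation. The argument needs no factorization constants, no reduction to the tracial case and no crossed products.
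\end{abstract}

A unital homomorphism $u$ from a $C^*$-algebra into a von Neumann algebra $M\subset B(H)$ is \emph{strongly similar} to a $*$-homomorphism if $Su(\cdot)S^{-1}$ preserves adjoints for some invertible $S\in M$. When $u$ is completely bounded, Haagerup's theorem \cite{Ha1} provides such an $S$ in $B(H)$. It can be taken in $M$ if $M$ is finite \cite{VZ} or injective, but not in general \cite{toho,note}. Pisier and Roydor \cite[Th.~13.4]{PR} showed that direct sums of these two kinds of algebras are the only ranges for which it is always possible, and they proved the parallel result for derivations. Their full statement is Theorem \ref{main} below.

The difficult point is that a properly infinite algebra $N$ with one of these properties must be injective. In \cite{PR}, derivations on free group algebras are first used to show that the constant of factorization of $R_n\cap C_n$ through $N$ grows like $\sqrt n$. A separate theorem says that this growth forces injectivity. For finite algebras, that theorem rests on a singular value estimate and the Connes--Haagerup criterion. The semifinite case is reduced to the finite one, and type III is treated by crossed products and Takesaki duality.

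We go instead through the following property of $N$, where $c$ is a constant and the norms are those of \S\ref{bg}:
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\text{every finite family $x=(x_j)$ in $N$ is a sum $a+b$ of two families in $N$}\\
\text{such that}\quad |a|_C+|b|_R\le c\,|x|_{OH}.
\end{gathered}
\end{equation}

In \S\ref{bg} we state the classical results that we use. In \S\ref{sim} we prove the easy implications, which are known. In \S\ref{inj} we show that \eqref{star} implies injectivity, by one argument for all types. The key observation is that the quadratic form of $\Delta(1+\Delta)^{-1}$, with $\Delta$ the modular operator, can take the place of a trace: it is dominated by both the row and the column norm, and it is a positive functional on $N\otimes\overline N$. In \S\ref{fock} we obtain \eqref{star} from the innerness of derivations, with $a$ and $-b$ taken from a column and a row of the implementing operator. The theorem is assembled in \S\ref{end}.

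Throughout, c.b.\ stands for completely bounded and m.b.\ for maximally bounded. Inner products are linear in the first variable.

\section{Background on tensor norms and modular theory}\label{bg}

For a finite family $x=(x_j)$ in a $C^*$-algebra $B$, with complex conjugate algebra $\overline B$, put
$$|x|_C=\Big\|\sum x_j^*x_j\Big\|^{1/2},\quad
|x|_R=\Big\|\sum x_jx_j^*\Big\|^{1/2},\quad
|x|_{OH}=\Big\|\sum x_j\otimes\overline{x_j}\Big\|_{\min}^{1/2}.$$
Haagerup's Cauchy--Schwarz inequality \cite[Lemma 2.4]{Ha2} states that $\|\sum y_j\otimes x_j\|_{\min}\le|y|_{OH}|x|_{OH}$ for families in any two $C^*$-algebras. Writing $y_j\otimes\overline{y_j}=(y_j\otimes1)(1\otimes\overline{y_j})$ gives $|y|_{OH}^2\le|y|_R|y|_C$, so that
\begin{equation}\label{cs}
\Big\|\sum y_j\otimes x_j\Big\|_{\min}\le\max\{|y|_R,|y|_C\}\,|x|_{OH}.
\end{equation}

A linear map $u:A\to B$ between $C^*$-algebras is m.b.\ if the maps $Id_D\otimes u:D\otimes_{\max}A\to D\otimes_{\max}B$ are bounded uniformly over all $C^*$-algebras $D$. It is equivalent to test only $D=C^*(\mathbb F_\infty)$, see \cite{LP}. Clearly $*$-homomorphisms and left or right multiplications are m.b., as are sums and compositions of m.b.\ maps.

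Haagerup's similarity theorem \cite{Ha1} states that for every c.b.\ unital homomorphism $u$ from a $C^*$-algebra to $B(H)$ there is an invertible $S\in B(H)$ such that $Su(\cdot)S^{-1}$ is a $*$-homomorphism.

We use Ryll-Nardzewski's theorem \cite{RN} in this form: if an equicontinuous group of linear maps on a Hausdorff locally convex space preserves a non-empty weakly compact convex set, then it fixes a point of that set.

The remaining facts are in \cite{Tak}. A von Neumann algebra $N\subset B(H)$ is injective if it is the range of a contractive projection on $B(H)$. Such a projection is positive and $N$-bimodular, and its existence does not depend on the faithful normal representation of $N$. Every von Neumann algebra is the direct sum of a finite one and a properly infinite one. If $N$ is properly infinite, then $N\simeq M_2(N)\simeq B(\ell_2)\bar\otimes N$.

Lastly, let $\xi$ be a cyclic and separating unit vector for $N$. The modular operator $\Delta$ is positive, self-adjoint and injective, the modular conjugation $J$ is an antiunitary involution, both fix $\xi$, and $\Delta^{1/2}x\xi=Jx^*\xi$ for $x\in N$. Tomita's theorem states that $JNJ=N'$ and that $\sigma_t(x)=\Delta^{it}x\Delta^{-it}$ defines an automorphism of $N$ for each $t\in\R$.

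\section{Similarities inside the range algebra}\label{sim}

The arguments of this section are known, and we include them to keep the proof complete. For Lemma \ref{mb} see \cite{toho} and \cite[\S9]{PR}; its $2\times2$ matrix computation goes back to Paulsen. The finite case of Proposition \ref{easy} is due to Vasilescu and Zsid\'o \cite{VZ}, and the injective case is argued as in \cite[Th.~3.3]{FJWW}.

Let $u:A\to M\subset B(H)$ be a unital homomorphism. For invertible $S$, the map $Su(\cdot)S^{-1}$ preserves adjoints if and only if $h=S^*S$ satisfies
\begin{equation}\label{h}
h\,u(a)=u(a^*)^*\,h\qquad(a\in A).
\end{equation}
Thus strong similarity means that \eqref{h} has a positive invertible solution in $M$.

Given a $*$-homomorphism $\pi:A\to M$, a $\pi$-derivation is a linear map $\delta:A\to M$ with $\delta(ab)=\pi(a)\delta(b)+\delta(a)\pi(b)$. It is \emph{inner} if $\delta=[\pi(\cdot),T]$ for some $T\in M$. If $\pi$ is unital, then
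$$u_\delta=\begin{pmatrix}\pi&\delta\\0&\pi\end{pmatrix}:A\to M_2(M)$$
is a unital homomorphism, which is c.b.\ (resp.\ m.b.) exactly when $\delta$ is.

\begin{lem}\label{mb}
A unital homomorphism $u:A\to M$ is m.b.\ if and only if it is strongly similar to a $*$-homomorphism. For unital $\pi$, a $\pi$-derivation $\delta:A\to M$ is m.b.\ if and only if it is inner.
\end{lem}

\begin{proof}
Both ``if'' parts are clear. Let $u$ be m.b. Taking $D=M_k(M')$ for $k\ge1$, we see that $y\otimes a\mapsto yu(a)$ extends to a c.b.\ unital homomorphism $M'\otimes_{\max}A\to B(H)$. By Haagerup's theorem, equation \eqref{h} for this homomorphism has a positive invertible solution $h\in B(H)$. On $M'\otimes1$ the equation says that $h\in M''=M$, and on $1\otimes A$ it is \eqref{h} for $u$.

If $\delta$ is m.b., apply this to $u_\delta$ to get $h=(h_{ij})\in M_2(M)$. The first row of \eqref{h} reads
$$h_{11}\pi(a)=\pi(a)h_{11},\qquad h_{11}\delta(a)+h_{12}\pi(a)=\pi(a)h_{12}.$$
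Since $h_{11}$ is invertible, $\delta=[\pi(\cdot),h_{11}^{-1}h_{12}]$.
\end{proof}

\begin{pro}\label{easy}
If $M$ is injective or finite, every c.b.\ unital homomorphism $u:A\to M$ is strongly similar to a $*$-homomorphism.
\end{pro}

\begin{proof}
If $M$ is injective, take a positive invertible solution of \eqref{h} in $B(H)$ and apply a contractive projection onto $M$. The result is again such a solution.

Let $M$ be finite, and let $G$ be the image under $u$ of the unitary group of $A$. The weak* closed convex hull $K$ of $\{g^*g\mid g\in G\}$ lies between $\|u\|^{-2}1$ and $\|u\|^21$. Give $M$ the Hausdorff topology of the seminorms $\|x\|_\tau=\tau(x^*x)^{1/2}$, where $\tau$ runs over the normal tracial states. Its continuous functionals are normal, so $K$ is weakly compact. The maps $x\mapsto g^*xg$ $(g\in G)$ preserve $K$, and they form an equicontinuous group because $\|g^*xg\|_\tau\le\|u\|^2\|x\|_\tau$. Hence they fix some $h\in K$. This gives \eqref{h} for unitary $a$, and so for all $a$ by linearity.
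\end{proof}

\section{Injectivity from rows and columns}\label{inj}

Criteria for injectivity in terms of row, column and $OH$ norms go back to Pisier and Haagerup (see \cite{proj,OH}), and a close relative of the next one is quoted in \cite{toho} to characterize nuclearity. Our contribution is the direct proof.

\begin{thm}\label{crit}
A von Neumann algebra $N$ that satisfies \eqref{star} for some $c$ is injective.
\end{thm}

For the next two lemmas, assume that $N\subset B(H)$ has a cyclic and separating unit vector $\xi$. Let $\cP$ be the set of finite sums $\sum x_j\otimes\overline{x_j}$ in the algebraic tensor product $N\otimes\overline N$. This convex cone contains $1$ and is stable under products and adjoints. By Tomita's theorem, $x\otimes\overline y\mapsto\sigma_t(x)JyJ$ is a $*$-representation of $N\otimes\overline N$ for each $t\in\R$. Let $\omega_t$ be its vector state at $\xi$, that is,
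\begin{equation}\label{om}
\omega_t(x\otimes\overline y)=\langle\sigma_t(x)JyJ\xi,\xi\rangle=\langle\Delta^{it}x\xi,\Delta^{1/2}y\xi\rangle .
\end{equation}

\begin{lem}\label{avg}
If $N$ satisfies \eqref{star}, then $\omega_0(z)\le\|z\|_{\min}$ for all $z\in\cP$.
\end{lem}

\begin{proof}
Let $d\mu(t)=dt/(2\cosh\pi t)$. The classical formula for the Fourier transform of $1/\cosh$ reads
$$\int_\R\lambda^{\frac12+it}\,d\mu(t)=\frac{\lambda}{1+\lambda}\qquad(\lambda>0).$$
Put $Q=(\Delta(1+\Delta)^{-1})^{1/2}$. For $z=\sum x_j\otimes\overline{x_j}$, \eqref{om} and the spectral theorem give
\begin{equation}\label{Q}
\int_\R\omega_t(z)\,d\mu(t)=\sum\|Qx_j\xi\|^2 .
\end{equation}
For $y\in N$ we have both $\|Qy\xi\|\le\|y\xi\|$ and $\|Qy\xi\|\le\|\Delta^{1/2}y\xi\|=\|y^*\xi\|$. So if $x=a+b$ in $N$, then $(\sum\|Qx_j\xi\|^2)^{1/2}\le|a|_C+|b|_R$. By \eqref{star},
\begin{equation}\label{c2}
\int_\R\omega_t(z)\,d\mu(t)\le c^2\|z\|_{\min}\qquad(z\in\cP).
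\end{equation}

We remove the constant by the usual device of taking powers (as in \cite{Ju,PR}). Since $\omega_t$ is a vector state, $|\omega_t(z)|^{2m}\le\omega_t(z^*z)^m\le\omega_t((z^*z)^m)$. Applying \eqref{c2} to $(z^*z)^m\in\cP$, we get
$$\Big(\int_\R|\omega_t(z)|^{2m}\,d\mu(t)\Big)^{1/2m}\le c^{1/m}\|z\|_{\min}.$$
Letting $m\to\infty$ gives $|\omega_t(z)|\le\|z\|_{\min}$ for almost every $t$. As $t\mapsto\omega_t(z)$ is continuous by \eqref{om}, this holds at $t=0$.
\end{proof}

The next lemma is a form of a theorem of Haagerup, presented in \cite{WEP}. The proof condenses his approach by self-polar forms, and its last step is a version of Woronowicz's maximality property of these forms \cite{Wo}. We assume neither result.

\begin{lem}\label{exp}
If $\omega_0(z)\le\|z\|_{\min}$ for all $z\in\cP$, then $N$ is injective.
\end{lem}

\begin{proof}
By \eqref{om}, the form
$$\beta(x,y)=\omega_0(x\otimes\overline y)=\langle xJyJ\xi,\xi\rangle=\langle\Delta^{1/4}x\xi,\Delta^{1/4}y\xi\rangle$$
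is an inner product on $N$, and $|\beta(x,y)|\le\|x\|\|y\|$. The convex set $\{z\in\cP\mid\omega_0(z)=1\}$ misses the open unit ball of $B(H)\otimes_{\min}\overline{B(H)}$. By Hahn--Banach, some functional $f$ of norm one on this $C^*$-algebra has real part at least $1$ on that set. The set contains $1$, so $f$ is a state. Define a Hermitian form on $B(H)$ by
$$\gamma(a,b)=\tfrac12\Big(f(a\otimes\overline b)+\overline{f(b\otimes\overline a)}\Big).$$
Then $\gamma(a,b)\ge0$ for $a,b\ge0$, and $\gamma(x,x)\ge\beta(x,x)$ for $x\in N$, with equality at $x=1$. The Cauchy--Schwarz inequality for $\gamma-\beta$ therefore gives
$$\gamma(y,1)=\beta(y,1)=\langle y\xi,\xi\rangle\qquad(y\in N).$$

Let $a\in B(H)$ with $0\le a\le1$. The functional $y\mapsto\gamma(y,a)$ on $N$ is positive and dominated by $y\mapsto\langle y\xi,\xi\rangle$. By the elementary Radon--Nikodym theorem for the commutant, it equals $y\mapsto\langle yh'\xi,\xi\rangle$ for some positive $h'\in N'=JNJ$. In other words it is $\beta(\cdot,h)$ for a positive $h\in N$, which is unique because $\beta$ is an inner product. By linearity we obtain a positive unital, hence contractive, linear map $E:B(H)\to N$ such that
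$$\gamma(y,a)=\beta(y,Ea)\qquad(y\in N,\ a\in B(H)).$$

It remains to see that $L=E_{|N}-Id_N$ vanishes. Since $\beta(y,Lx)=(\gamma-\beta)(y,x)$, the operator $L$ is symmetric and positive for $\beta$. Hence $\beta(x,L^kx)\ge0$ for all $k\ge0$ and $x\in N$, and the binomial formula yields
$$0\le n\,\beta(x,Lx)\le\beta(x,(Id_N+L)^nx)=\beta(x,E^nx)\le\|x\|^2\qquad(n\ge1).$$
Thus $\beta(x,Lx)=0$ for all $x$, and $L=0$ by polarization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $N\subset B(H)$ be arbitrary, and let $p$ be the support of a normal state on $N$. Compressing $a$ and $b$ by $p$ shows that $pNp$ satisfies \eqref{star}. It has a faithful normal state, so the two lemmas apply in the GNS representation and $pNp$ is injective. Choose a contractive projection $E_p:B(pH)\to pNp$. The projections $p$ form a net increasing to $1$. Any pointwise weak* cluster point of the maps $a\mapsto E_p(pap)$ is then a contractive projection from $B(H)$ onto $N$.
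\end{proof}

\section{Derivations on the Fock space}\label{fock}

Let $\cF$ be the Hilbert space with orthonormal basis $(e_w)$ indexed by the finite words in the letters $1,2,\dots$, including the empty word $\emptyset$. Let $P$ be the projection onto $\mathbb Ce_\emptyset$, and put
$$l_je_w=e_{jw},\qquad r_je_w=e_{wj},\qquad s_j=l_j+l_j^*.$$
Let $A_0$ be the unital $C^*$-algebra generated by the $s_j$. Checking on basis vectors, we find $\sum r_jr_j^*\le1$ and
\begin{equation}\label{comm}
[s_j,r_j]=P,\qquad[s_i,r_j]=0\quad(i\ne j).
\end{equation}
Taking adjoints in \eqref{comm} shows that $r_j+r_j^*$ commutes with $A_0$.

The derivation below is the one used in \cite{note} and \cite[\S12]{PR} with free semicircular coefficients $x_j$; the construction originates in \cite{toho}. Here we let the coefficients be arbitrary.

\begin{pro}\label{der}
Let $N$ be a von Neumann algebra. If every c.b.\ derivation from $A_0\otimes1$ into $B(\cF)\bar\otimes N$ is inner, then $N$ satisfies \eqref{star} for some $c$.
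\end{pro}

\begin{proof}
These derivations form a Banach space for the cb-norm. By the open mapping theorem there is a constant $c_0$ such that each such $\delta$ equals $[\,\cdot\,,T]$ for some $T\in B(\cF)\bar\otimes N$ with $\|T\|\le c_0\|\delta\|_{cb}$.

Given a finite family $x=(x_j)$ in $N$, consider the derivation
$$\delta(v\otimes1)=\sum[v,r_j]\otimes x_j\qquad(v\in A_0).$$
For $v$ in the unit ball of $M_k(A_0)$, put
$$y_j=[v,1_k\otimes r_j]=-[v,1_k\otimes r_j^*].$$
Since $\sum r_jr_j^*\le1$, the first expression gives $|y|_R\le2$ and the second gives $|y|_C\le2$. Hence $\|\delta\|_{cb}\le2|x|_{OH}$ by \eqref{cs}.

Choose $T$ for this $\delta$, and write it as a matrix $(T_{w,w'})$ with entries in $N$. By \eqref{comm}, $P\otimes x_j=[s_j\otimes1,T]$. As $s_j$ is self-adjoint and $s_je_\emptyset=e_j$, the $(\emptyset,\emptyset)$ entry of this identity is
$$x_j=T_{j,\emptyset}-T_{\emptyset,j}.$$
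The entries $T_{j,\emptyset}$ lie in one column of $T$, and the entries $T_{\emptyset,j}$ in one row. So $|(T_{j,\emptyset})|_C$ and $|(T_{\emptyset,j})|_R$ are at most $\|T\|\le2c_0|x|_{OH}$. This is \eqref{star} with $c=4c_0$.
\end{proof}

\section{Ranges for which similarity is always strong}\label{end}

\begin{thm}[Pisier--Roydor]\label{main}
For a von Neumann algebra $M$ the following conditions are equivalent, where $A$ ranges over all unital $C^*$-algebras.
\begin{itemize}
\item[{\rm(i)}] All c.b.\ unital homomorphisms $A\to M$ are strongly similar to $*$-homomorphisms.
\item[{\rm(ii)}] All c.b.\ unital homomorphisms $A\to M$ are m.b.
\item[{\rm(iii)}] $M$ is the direct sum of an injective algebra and a finite algebra.
\item[{\rm(iv)}] For every unital $*$-homomorphism $\pi:A\to M$, all c.b.\ $\pi$-derivations $A\to M$ are m.b.
\item[{\rm(v)}] For every $*$-homomorphism $\pi:A\to M$, all c.b.\ $\pi$-derivations $A\to M$ are inner.
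\item[{\rm(vi)}] For every unital $C^*$-subalgebra $A\subset M$, all c.b.\ derivations $A\to M$ are inner, that is, $H^1_{cb}(A,M)=\{0\}$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{mb} gives (i) $\Leftrightarrow$ (ii). Proposition \ref{easy}, applied in each summand, gives (iii) $\Rightarrow$ (i). If $M$ satisfies (iii), so does $M_2(M)$, and (ii) applied to $u_\delta$ shows that $M$ satisfies (iv).

For (iv) $\Rightarrow$ (v), adjoin a new unit to $A$ and extend $\pi$ and $\delta$ by sending it to $1$ and $0$ respectively. The extended derivation is c.b., hence m.b., hence inner by Lemma \ref{mb}. The implication (v) $\Rightarrow$ (vi) is trivial.

It remains to deduce (iii) from either (ii) or (vi). Write $M=N\oplus N_0$ with $N$ properly infinite and $N_0$ finite. Both conditions pass to $N$: replace $A$ by $A\oplus\mathbb C1_{N_0}$, a homomorphism $u$ by $u\oplus Id$, and a derivation $\delta$ by $\delta\oplus0$. If $N$ satisfies (ii), so does $M_2(N)\simeq N$. Considering $u_\delta$ and using Lemma \ref{mb}, we see that $N$ then satisfies (vi). So in either case $B(\cF)\bar\otimes N\simeq N$ satisfies (vi). By Proposition \ref{der} and Theorem \ref{crit}, $N$ is injective.
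\end{proof}

\end{document}
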